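\documentclass[a4paper,12pt]{amsart}
\usepackage[textwidth=455pt,hmarginratio={1:1}]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,enumitem,algorithm,algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\NP}{\ensuremath{\mathsf{NP}}}
\newcommand{\FPT}{\ensuremath{\mathsf{FPT}}}
\newcommand{\XP}{\ensuremath{\mathsf{XP}}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\cyc}{\mathsf{O}}
\let\leq\leqslant
\let\geq\geqslant

\title[Recognizing $H$-graphs for unicyclic $H$]{Beyond lollipop graphs -- recognizing $H$-graphs for every unicyclic graph $H$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a connected graph $H$, an $H$-graph is an intersection graph of connected subgraphs of a subdivision of $H$. Bir\'o, Hujter and Tuza asked in 1992 whether $H$-graphs can be recognized in polynomial time when $H$ is fixed. The answer is known to be positive when $H$ is a tree, a cycle, or a cycle with one pendant edge (a lollipop), and the problem is known to be \NP-complete when $H$ contains two cycles. The other graphs with exactly one cycle were left open by A\u{g}ao\u{g}lu \c{C}a\u{g}{\i}r{\i}c{\i} et al.

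We settle all the remaining cases. If $H$ has $k$ edges and at most one cycle, then $n$-vertex $H$-graphs can be recognized in time $n^{O(k^2)}$. This completes the dichotomy: unless $\mathsf{P}=\NP$, recognition of $H$-graphs is solvable in polynomial time if and only if $H$ has at most one cycle.
\end{abstract}

\maketitle

\section{Introduction}

Many classes of intersection graphs arise by fixing a one-dimensional space and representing vertices by its connected subsets. Bir\'o, Hujter and Tuza~\cite{BHT} proposed a common setting for them. Let $H$ be a connected graph. An \emph{$H$-model} of a graph $G$ consists of a subdivision $S$ of $H$ and non-empty sets $\phi(v)\subseteq V(S)$, for $v\in V(G)$, such that:
\begin{itemize}
\item each set $\phi(v)$ induces a connected subgraph of $S$,
\item distinct vertices $u,v$ are adjacent exactly when $\phi(u)$ and $\phi(v)$ intersect.
\end{itemize}
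The graphs that have an $H$-model are called \emph{$H$-graphs}. Taking $H=K_2$ gives the interval graphs, taking $H=K_3$ gives the circular-arc graphs, and letting $H$ run over all trees gives the chordal graphs~\cite{Gavril}.

Bir\'o, Hujter and Tuza asked whether $H$-graphs can be recognized in polynomial time for every fixed $H$. This holds for interval graphs~\cite{BL} and for circular-arc graphs~\cite{Tucker,McConnell}. Chaplick, T\"opfer, Voborn\'{\i}k and Zeman~\cite{CTVZ} proved that it holds for every tree $H$, and that recognition is \NP-complete if two cycles of $H$ share an edge. A\u{g}ao\u{g}lu \c{C}a\u{g}{\i}r{\i}c{\i}, \c{C}a\u{g}{\i}r{\i}c{\i}, Derbisz, Hartmann, Hlin\v{e}n\'y, Kratochv\'{\i}l, Krawczyk and Zeman~\cite{lollipop} extended the \NP-completeness to every $H$ with two distinct cycles.

This leaves the \emph{unicyclic} graphs, that is, the connected graphs with exactly one cycle. The paper~\cite{lollipop} gives a polynomial-time algorithm for the \emph{lollipop}, which is a cycle with one pendant edge. For other unicyclic graphs it gives one only for \emph{strongly cyclic} inputs, which contain an induced cycle of a special kind. The general case is posed there as an open problem, and it is still listed as open in~\cite{DK}. For the narrower class of proper $H$-graphs with $H$ unicyclic, see~\cite{AZ}.

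\subsection{Our results}
Our main result covers every unicyclic graph and every input.

\begin{theorem}\label{thm:main}
There is an algorithm which, given a connected graph $M$ with $k$ edges and at most one cycle, and a graph $G$ with $n\geq2$ vertices, finds an $M$-model of $G$ or reports that none exists. It runs in time $n^{O(k^2)}$, and in time $n^{O(k)}$ if $M$ is a tree.
\end{theorem}

Together with the hardness theorem \cite[Theorem 1.1]{lollipop}, which is the second half of the next statement, this answers the question of Bir\'o, Hujter and Tuza for every connected graph.

\begin{theorem}\label{thm:dichotomy}
Let $H$ be a fixed connected graph. Recognition of $H$-graphs is solvable in polynomial time if $H$ has at most one cycle, and is \NP-complete otherwise.
\end{theorem}

Theorem~\ref{thm:main} places the problem in \XP\ with parameter $k$. A running time polynomial in both $n$ and $k$ would imply $\mathsf{P}=\NP$, already for trees~\cite{KKOS}. We do not decide whether the problem is \FPT; to our knowledge this is open even for trees.

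\subsection{Tools}
We start as in \cite{CTVZ,lollipop}. We guess the cliques at the branching nodes off the cycle and at the nodes next to the cycle. The components that remain after deleting these cliques must be distributed among the edges of $M$, and on the tree edges they form chains. We also use an idea from \cite[Section 7]{lollipop}: a bounded number of guesses should decide, for most components, whether they lie on the cycle.

The new step concerns the undecided components. We show that, once certain components are merged into \emph{blocks}, the movable blocks occupy only $O(k^2)$ stretches of the cycle, and that each stretch behaves like one more tree edge. The rest of the cycle can then be represented without regard to how the movable blocks are distributed. This replaces the analysis of $PQ$-trees in \cite{lollipop} by one chain partitioning problem and one instance of the following problem from that paper.

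\medskip
\noindent\textbf{Helly Cliques with Given Intersection Points:}\\
\begin{tabular}{rl}
\textbf{Input:}& A graph $G$ and cliques $C_1,\ldots,C_m$ of $G$, where $m\geq1$.\\
\textbf{Output:}& A circular-arc model of $G$ and distinct points $P_1,\ldots,P_m$, in this\\
& circular order, such that the arcs of $C_i$ contain $P_i$, if these exist.
\end{tabular}

\begin{theorem}\label{thm:points}
Helly Cliques with Given Intersection Points can be solved in time $2^{O(m^2)}n^{O(m)}$.
\end{theorem}

We claim no novelty for this statement. A polynomial-time algorithm is attributed in \cite{lollipop} to work of A\u{g}ao\u{g}lu \c{C}a\u{g}{\i}r{\i}c{\i}, Derbisz, Gutowski and Krawczyk, and Derbisz and Krawczyk~\cite{DK} give an \FPT\ algorithm for the variant with no prescribed order. We include a proof so that Theorem~\ref{thm:main} does not depend on those works. It uses McConnell's flipping of arcs and his forcing rules for intervals~\cite{McConnell}, and a version of the triangle lemma for comparability graphs~\cite{Golumbic}. The analogue of Lemma~\ref{lem:line} for transitive orientations is due to Klav\'{\i}k, Kratochv\'{\i}l, Krawczyk and Walczak~\cite{KKKW}.

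The remaining sections are as follows:
\begin{itemize}
\item Section~\ref{sec:prelim} fixes notation and recalls two classical theorems,
\item Section~\ref{sec:points} proves Theorem~\ref{thm:points},
\item Sections~\ref{sec:frames} and~\ref{sec:cycle} describe an $M$-model off the cycle and on the cycle,
\item Section~\ref{sec:algorithm} proves Theorem~\ref{thm:main}.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Graphs}
Graphs are finite and simple, and a clique may be empty. We write $N[v]$ for the closed neighbourhood of $v$. A vertex $v$ is \emph{universal} if $N[v]=V(G)$, and $u,v$ are \emph{twins} if $N[u]=N[v]$. For a non-empty set $I\subseteq V(G)$, let $N(I)$ be the set of vertices outside $I$ with a neighbour in $I$. Let $N^s(I)$ be the set of vertices outside $I$ that are \emph{complete} to $I$, that is, adjacent to all of $I$.

The \emph{edge classes} of a graph are the classes of the smallest equivalence relation on its edges in which $uv$ and $uw$ are equivalent whenever $v,w$ are non-adjacent. A \emph{module} is a vertex set to which every other vertex is complete or has no edge.

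\begin{theorem}[Gallai~\cite{Gallai}]\label{thm:gallai}
Suppose that a graph with at least two vertices and its complement are both connected. Then its maximal proper modules partition the vertex set, and all edges between different such modules lie in one edge class.
\end{theorem}

This partition can be computed in polynomial time.

\subsection{Models}
A \emph{model of $G$ on} a graph $S$ is a map $\phi$ satisfying the two conditions from the introduction. We call $S$ the \emph{host} and its vertices \emph{nodes}. The \emph{bag} of a node $x$ is the clique $C(x)=\{v:x\in\phi(v)\}$. We put $\phi(I)=\bigcup_{v\in I}\phi(v)$, we identify a path with its set of nodes, and we say that $v$ \emph{meets} or \emph{contains} a set of nodes when $\phi(v)$ does.

To \emph{extend $v$ over} a set $\Pi$ of nodes is to replace $\phi(v)$ by $\phi(v)\cup\Pi$. The result is a model provided that the new set is connected and all vertices meeting $\Pi$ belong to $N[v]$.

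If the host is unicyclic with cycle $\cyc$ and $v$ meets $\cyc$, then $\phi(v)\cap\cyc$ is a path or all of $\cyc$. Hence $\gap(v)=\cyc\setminus\phi(v)$ is a path or is empty.

Let $K^-\subseteq K^+$ be cliques. A \emph{slot of type $(K^-,K^+)$} is an edge $\alpha\omega$ of the host such that
\[
K^+\subseteq C(\alpha)\qquad\text{and}\qquad C(\alpha)\cap C(\omega)=K^-.
\]

\subsection{Circular-arc graphs}
We pass freely between models on a cycle and models by closed arcs of a circle. Two arcs whose four endpoints are distinct are either disjoint, or one contains the other, or they cover the circle, or else they \emph{overlap}. In the last case each contains exactly one endpoint of the other.

\begin{theorem}[Hsu~\cite{Hsu}; see also {\cite[Section 2]{DK}}]\label{thm:hsu}
Let $G$ have no twins and no universal vertices. By extending arcs, every circular-arc model of $G$ can be turned into a \emph{normalized} one. In a normalized model all endpoints are distinct, and for distinct vertices $u,v$:
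\begin{itemize}
\item the arc of $v$ contains the arc of $u$ if and only if $N[u]\subsetneq N[v]$,
\item the two arcs cover the circle if and only if $uv\in E(G)$, every $w\notin N[u]$ satisfies $N[w]\subsetneq N[v]$, and every $w\notin N[v]$ satisfies $N[w]\subsetneq N[u]$.
\end{itemize}
\end{theorem}

Thus the relation between any two arcs of a normalized model can be read from $G$.

\section{Circular-arc models with given intersection points}\label{sec:points}

All our algorithms check their output before returning it. So in each proof we may assume that a solution exists, and we only need to find one. To \emph{guess} an object means to try all possibilities.

\subsection{Diagrams on the line}
A \emph{diagram} on a finite set assigns closed intervals to its elements, with all endpoints distinct. Its \emph{table} records for every two elements whether they are disjoint, overlap, or are nested, and in the last case which is the larger. An ordered pair $ab$ of distinct elements that are not nested is \emph{free}. The \emph{orientation} of a diagram is the set of free pairs $ab$ such that $a$ starts before $b$. It is acyclic, and together with the table it determines the order of all endpoints.

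\begin{lemma}\label{lem:line}
Given a table and a set $R_0$ of free pairs, we can find in polynomial time a diagram with this table whose orientation contains $R_0$, if one exists.
\end{lemma}

Assume that such a diagram exists. Let $\sim$ be the smallest equivalence relation on free pairs that obeys the following rules.
\begin{enumerate}[label=(T\arabic*)]
\item If $b,c$ are nested and $ab,ac$ are free, then $ab\sim ac$ and $ba\sim ca$.
\item If $b,c$ overlap and $a$ is disjoint from both, then $ab\sim ac$ and $ba\sim ca$.
\item If $a,c$ are disjoint and $b$ overlaps both, then $ab\sim bc\sim ac$.
\end{enumerate}
The reverse $A^{-1}$ of a class $A$ is a class. The orientation of any diagram with the given table is a union of classes. It contains $A$ or $A^{-1}$, so every class is acyclic.

\begin{claim}\label{cl:realize}
Let $R$ be an acyclic union of classes that contains $ab$ or $ba$ for every free pair $ab$. Then $R$ is the orientation of a diagram with the given table.
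\end{claim}
\begin{proof}
The table and $R$ prescribe the order of any two endpoints. To see that this order is transitive, it suffices to realize $R$ on every three elements. If the three are pairwise disjoint or pairwise overlapping, every acyclic orientation is realizable. In the situation of (T2), all four orientations allowed by the rule are realizable. In every other case the rules allow at most two orientations, which are reverses of each other. Some diagram realizes one of them, and its mirror image realizes the other.
\end{proof}

\begin{claim}\label{cl:triangle}
Let $A$ be a class and let $bc\in A$. Suppose that $ab,ac$ are free, $ba\notin A$ and $ac\notin A$. Then for every $b'c'\in A$ the pairs $ab',ac'$ are free, $ab'\sim ab$ and $ac'\sim ac$. In particular, $a$ occurs in no pair of $A$.
\end{claim}
\begin{proof}
If $b,c$ are disjoint, then $a$ is disjoint from both, since otherwise (T2) or (T3) puts $ba$ or $ac$ in $A$. If $b,c$ overlap, then $a$ overlaps both or is disjoint from both, since otherwise (T3) does the same.

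The conclusion implies the hypothesis for $b'c'$. So we may assume that $b'c'$ arises from $bc$ by one rule, applied to a triple $\{b,c,d\}$. By the first paragraph no rule relates $bc$ to another pair within $\{a,b,c\}$, so $d\neq a$. Up to reversing all pairs and exchanging $b$ with $c$, we are in one of the four cases below. In each of them $bd\in A$. Hence $ba\not\sim bd$, and so $ad$ is free by (T1).

\emph{Rule (T1), with $c,d$ nested and $b'c'=bd$.} Then $ac\sim ad$ by (T1).

\emph{Rule (T2), with $c,d$ overlapping and $b'c'=bd$.} Here $b,c$ are disjoint, so $a$ is disjoint from both. If $a$ overlapped $d$, then (T2) would give $ba\sim bd$. So $a,d$ are disjoint, and $ac\sim ad$ by (T2).

\emph{Rule (T3), with $b,c$ disjoint.} Again $a$ is disjoint from $b$ and $c$. If $a$ overlapped $d$, then (T3) would give $bd\sim ba$. So $a$ is disjoint from $b,c,d$, and $ab\sim ad\sim ac$ by (T2).

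\emph{Rule (T3), with $b,d$ disjoint.} If $a$ overlapped $d$, then (T2) or (T3) would give $ba\sim bd$. So $a,d$ are disjoint. If $a$ overlapped $c$, then (T3) would give $ac\sim cd\in A$. So $a$ is disjoint from $c$, hence also from $b$, and $ab\sim ac\sim ad$ by (T2).
\end{proof}

\begin{claim}\label{cl:greedy}
If $R$ is an acyclic union of classes and $A$ is a class, then $R\cup A$ or $R\cup A^{-1}$ is acyclic.
\end{claim}
\begin{proof}
We first show that the transitive closure $R^*$ of $R$ is a union of classes. Let $R'$ be a maximal union of classes with $R\subseteq R'\subseteq R^*$, and let $ab,bc\in R'$. The pair $ac$ is free, since otherwise (T1) gives $ba\sim bc$. Suppose that its class $A'$ is not contained in $R'$. Then $ab,bc\notin A'$, and Claim~\ref{cl:triangle} gives $a'b\sim ab$ and $bc'\sim bc$ for every $a'c'\in A'$. Hence $A'\subseteq R^*$, contrary to maximality. So $R'$ is transitive, and $R'=R^*$.

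We are done if $R^*$ contains $A$ or $A^{-1}$, so assume that it is disjoint from both. Suppose that $R^*\cup A$ has a cycle, and take a shortest one. It has length at least three, it uses pairs from both sets, and no two consecutive pairs belong to $R^*$. So it has consecutive pairs $ab\in A$, $bc\in R^*$ and $cd\in A$. The pair $ac$ is free, since otherwise (T1) gives $bc\in A^{-1}$. We have $cb\notin A$, and $ac\notin A$ by minimality. By Claim~\ref{cl:triangle}, $c$ occurs in no pair of $A$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:line}]
The union of the classes that meet $R_0$ lies in the orientation of a solution, so it is acyclic. Enlarge it one class at a time by Claim~\ref{cl:greedy}, and apply Claim~\ref{cl:realize}.
\end{proof}

\subsection{Diagrams on the circle}
A \emph{circular diagram} on a set $V$ assigns arcs to the elements of $V$, with all endpoints distinct. The arc of $v$ runs clockwise from $l(v)$ to $r(v)$. The \emph{table} records the relation between every two arcs. For arcs that do not overlap, this is the same as recording whether each contains both endpoints of the other or none. The \emph{overlap graph} joins overlapping elements, and the components of its complement are called \emph{parts}.

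An instance of the \emph{diagram problem} consists of a table, a sequence $e_1,\ldots,e_m$ of endpoints, and some \emph{requirements} of the form $e_i\in v$ or $e_i\notin v$, where $e_i$ is not an endpoint of $v$. We seek a circular diagram with this table which satisfies the requirements and in which $e_1,\ldots,e_m$ appear in this circular order. Cyclically consecutive terms may be equal.

Suppose that $u$ overlaps $v$ and $w$, which do not overlap each other. Of the arc $v$ and its complement, call \emph{far} the one that contains no endpoint of $w$, and define the far side of $w$ likewise. The table identifies both far sides. They are disjoint, and each contains one endpoint of $u$. Therefore:
\begin{equation}\label{eq:far}
\begin{array}{c}
\text{an endpoint of $u$ lies in the far side of $v$ if and only if}\\
\text{it does not lie in the far side of $w$.}
\end{array}
\end{equation}
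The \emph{sign} of an overlapping pair $uv$ tells whether $r(u)\in v$, or equivalently whether $l(v)\in u$. By~\eqref{eq:far}, the sign of one edge of the overlap graph determines all signs in its edge class.

\begin{lemma}\label{lem:fewparts}
If there are $t$ parts, the diagram problem can be solved in time $2^t(|V|+m)^{O(1)}$.
\end{lemma}
\begin{proof}
Let $|V|\geq2$. There is a non-empty set $V'\subsetneq V$ such that the edges of the overlap graph between $V'$ and $V\setminus V'$ lie in at most $t$ edge classes. If $t\geq2$, take a part, since all edges between two parts lie in one class. If $t=1$, take a component when the overlap graph is disconnected, and a maximal proper module from Theorem~\ref{thm:gallai} otherwise. Guess one sign for each of these classes. We now know, for all $u\in V'$ and $v\notin V'$, which endpoints of each lie in the other.

Guess two endpoints that are consecutive in a solution, $e$ of an element of $V'$ and $e'$ of an element outside $V'$. Let $x$ be a point between them. An arc outside $V'$ contains $x$ exactly when it contains $e$, and an arc of $V'$ contains $x$ exactly when it contains $e'$. So we know the set $K$ of arcs that contain $x$.

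Replace each arc of $K$ by the closure of its complement, and cut the circle at $x$. This gives a diagram on the line whose table can be computed from $K$ and the given table. Conversely, any diagram with this new table yields a circular diagram with the given one. Guess the index at which $e_1,\ldots,e_m$ starts when read from $x$. Each inequality between successive terms, and each requirement, involves at most two intervals. So it is either decided by the table or prescribes the orientation of one free pair. Apply Lemma~\ref{lem:line}.
\end{proof}

\begin{lemma}\label{lem:diagram}
The diagram problem can be solved in time $2^{O(m^2)}|V|^{O(1)}$.
\end{lemma}
\begin{proof}
Call a part \emph{plain} if no $e_i$ is an endpoint of one of its elements. At least one and at most $m$ parts are not plain. For each plain part $L$ fix an element $v_L\in L$. Since $L$ is connected in the complement of the overlap graph, \eqref{eq:far} lets us compute a partition $L=L^+\cup L^-$ with the following property. In every diagram, an endpoint of an element outside $L$ lies in exactly the arcs $L^+$ of $L$ if it lies in $v_L$, and in exactly the arcs $L^-$ otherwise.

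So whether the requirements on $L$ hold depends only on the \emph{trace} $\{i:e_i\in v_L\}$. In a solution, each trace is a circular interval of $\{1,\ldots,m\}$, possibly empty, and there are at most $m^2+1$ such sets. Guess the set $\Sigma$ of traces that occur. Replace the plain parts by new elements $c_\sigma$, for $\sigma\in\Sigma$, each overlapping all other elements, and require that $e_i\in c_\sigma$ exactly when $i\in\sigma$. The new instance is solvable and has at most $m^2+m+1$ parts. Solve it by Lemma~\ref{lem:fewparts}.

We restore the plain parts one at a time. For a plain part $L$, choose a trace $\sigma\in\Sigma$ for which the requirements on $L$ hold. Take any $w\notin L$ and compute a diagram of $L\cup\{w\}$ by Lemma~\ref{lem:fewparts}, with $t=2$. The endpoints of $w$ split this diagram into two halves, each holding one endpoint of every element of $L$. One endpoint of $w$ lies in the arcs $L^+$ and the other in the arcs $L^-$.

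Add to the current diagram an arc $c$ with $l(c)$ just after $l(c_\sigma)$ and $r(c)$ just after $r(c_\sigma)$. It overlaps every arc present. Replace its two endpoints by shrunken copies of the two halves, so that the arcs $L^+$ pass along $c$. Now $L$ has the right table, its arcs overlap all other arcs, and its trace is $\sigma$. At the end, delete the elements $c_\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:points}]
Universal vertices can be represented by the whole circle, so we delete them. Twins can all be represented by the union of their arcs. So we keep one vertex from each class of twins, and put it in $C_i$ if the class meets $C_i$. If any vertex remains, Theorem~\ref{thm:hsu} shows that we may look for a normalized model. Its table is computed from $G$, and every circular diagram with this table is a model of $G$.

After extending the arcs slightly, no $P_i$ is an endpoint. Guess for each $i$ the last endpoint $e_i$ before $P_i$; there are $(2n)^m$ possibilities. Discard the guess if $e_i=r(v)$ for some $v\in C_i$. Otherwise require $e_i\in v$ for all $v\in C_i$ with $e_i\neq l(v)$, apply Lemma~\ref{lem:diagram}, and put $P_i$ just after $e_i$.
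\end{proof}

\subsection{Models with slots}
We will use Theorem~\ref{thm:points} in the following form.

\begin{lemma}\label{lem:slots}
Let $C_1,\ldots,C_m$ and $K_j^-\subseteq K_j^+$, for $j=1,\ldots,s$, be cliques of $G$. In time $2^{O(m^2)}(n+s)^{O(m)}$ we can find, if one exists, a model of $G$ on a cycle that has:
\begin{itemize}
\item distinct nodes $p_1,\ldots,p_m$, in this circular order, with $C_i\subseteq C(p_i)$,
\item $s$ distinct edges that are slots of the types $(K_j^-,K_j^+)$.
\end{itemize}
\end{lemma}
\begin{proof}
For each type $(K^-,K^+)$ add to $G$ a path $g_1g_2g_3$. Join $g_1$ and $g_2$ to all of $K^-$, and $g_3$ to all of $K^+$. A model of $G$ with slots gives a model of the new graph: subdivide each slot $\alpha\omega$ by three nodes whose bags, starting from $\alpha$, are $K^+\cup\{g_3\}$, $K^-\cup\{g_3,g_2\}$ and $K^-\cup\{g_2,g_1\}$.

Conversely, take a model of the new graph given by Theorem~\ref{thm:points}. As $g_2$ meets the disjoint sets $\phi(g_3)$ and $\phi(g_1)$, it contains an edge $\alpha\omega$ with $\alpha\in\phi(g_3)$ and $\omega\notin\phi(g_3)$. Delete the added vertices. Extend the vertices of $K^+$ over $\phi(g_3)$ and those of $K^-$ over $\phi(g_2)$. Only the clique $K^+$ meets these two sets, so we still have a model, and now $C(\alpha)=K^+$ and $C(\omega)=K^-$. Different added paths occupy disjoint sets of nodes, so these changes do not interfere.
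\end{proof}

\section{Frames and tree edges}\label{sec:frames}

From now on $M$ is a connected graph with $k$ edges and at most one cycle.

\subsection{Frames}
A \emph{frame} is a graph $F$ obtained from $M$ by contracting some bridges and then subdividing, once each, some of the edges with exactly one end on the cycle. There are at most $4^k$ frames. Every $F$-model yields an $M$-model, because a contraction can be undone by giving both ends the same bag.

The nodes of $F$ off the cycle are its \emph{tree nodes}. An edge with no end on the cycle is a \emph{tree edge}, and an edge with exactly one end on the cycle is a \emph{leg}. There are at most $k$ tree edges and at most $k$ legs. The nodes on the cycle are $p_1,\ldots,p_m$, in circular order, where $m\leq k$.

The next lemma is a variant of the saturated models of \cite[Section 4]{lollipop}.

\begin{lemma}\label{lem:frame}
Every $M$-graph $G$ has an $F$-model, for some frame $F$, in which no leg is subdivided and:
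\begin{enumerate}
\item the bag of each tree node is a maximal clique of $G[N[v]]$, for some vertex $v$ such that $G[N[v]]$ is chordal,
\item for each leg $pq$ with tree node $q$, there is a component $R$ of $G-C(q)$ with $C(p)\cap C(q)=N(R)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take an $M$-model. While the host has a bridge $xy$ with $C(x)\subseteq C(y)$, contract it to a node with bag $C(y)$. The final host $S$ is a subdivision of a graph obtained from $M$ by contracting bridges. To the nodes of that graph add the nodes of $S$ that are off the cycle and adjacent to it. This gives a frame whose legs are not subdivided in $S$.

Let $x$ be a tree node. If a vertex $w\notin C(x)$ were complete to $C(x)$, then $\phi(w)$ would lie beyond one bridge $xy$, and we would have $C(x)\subseteq C(y)$. So $C(x)$ is a maximal clique of $G$. If $S$ is a tree, then $G$ is chordal and any $v\in C(x)$ satisfies (1). Otherwise let $x'$ be the neighbour of $x$ towards the cycle, and take $v\in C(x)\setminus C(x')$. Then $\phi(v)$ lies in the component $T$ of $S-x'$ that contains $x$, which is a tree. All vertices of $N[v]$ meet $T$, and two of them that intersect outside $T$ both contain $x$. So $G[N[v]]$ has a model on $T$, and it is chordal.

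For (2), the non-empty clique $C(p)\setminus C(q)$ lies in a component $R$ of $G-C(q)$. Every vertex of $C(p)\cap C(q)$ has a neighbour in $R$. Conversely, $\phi(R)$ is connected, contains $p$ and avoids $q$. A vertex of $N(R)$ contains $q$ and meets $\phi(R)$, so it contains $p$.
\end{proof}

For the rest of the paper we assume that $G$ is an $M$-graph, and we fix a model $\phi$ as in Lemma~\ref{lem:frame}. Its cycle is denoted by $\cyc$. For a leg $\ell=pq$ let $Y_\ell=C(p)\cap C(q)$, and put
\[
X=\bigcup_{x\text{ a tree node}}C(x),\qquad Y=\bigcup_{\ell\text{ a leg}}Y_\ell,\qquad C_i=\bigcup_{\ell\text{ a leg at }p_i}Y_\ell .
\]
A vertex of $X$ meets $\cyc$ if and only if it belongs to $Y$, and then it contains some $p_i$. A vertex of $Y$ that reaches beyond a leg $\ell$ belongs to $Y_\ell$.

From now on a \emph{component} is the vertex set of a component of $G-X$. For a component $I$, the set $\phi(I)$ is connected and avoids all tree nodes. So $I$ lies either on $\cyc$ or in the interior of the path that subdivides a tree edge. Distinct components occupy disjoint sets of nodes.

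\subsection{Pieces}
A \emph{piece} is a non-empty union $B$ of components, together with a set $U_B\subseteq X\setminus N^s(B)$. We put
\[
N^-(B)=N^s(B)\cup U_B\qquad\text{and}\qquad N^+(B)=N(B)\cup U_B .
\]
In this section every piece is a single component $I$ with $U_I=\emptyset$.

A piece $B$ is \emph{one-sided} if $N^+(B)$ is a clique and $G[B\cup N^+(B)]$ has a model on a cycle with a slot of type $(N^-(B),N^+(B))$. By Lemma~\ref{lem:slots} with $m=s=1$ and $C_1=\emptyset$, this can be tested in polynomial time. A sequence $B_1,\ldots,B_r$ of one-sided pieces \emph{fits} the type $(K^-,K^+)$ if
\[
K^-\subseteq N^-(B_1),\qquad N^+(B_i)\subseteq N^-(B_{i+1})\ \text{ for }i<r,\qquad N^+(B_r)\subseteq K^+ .
\]
The empty sequence fits every type.

\begin{observation}\label{obs:onesided}
Let $B$ be a piece such that $N^+(B)$ is a clique, and let $\Pi\supseteq\phi(B)$ be an induced path of the host, taken in one of its two directions. Suppose that every vertex of $N^+(B)\setminus N^-(B)$ meets $\Pi$ in a terminal segment, and that $\Pi\setminus\phi(u)$ is a path for every $u\in U_B$. Then $B$ is one-sided.
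\end{observation}
\begin{proof}
Restrict $\phi$ to $\Pi$ and to $B\cup N^+(B)$. Add a node $\omega$ with bag $N^-(B)$ before $\Pi$, a node $\alpha$ with bag $N^+(B)$ after $\Pi$, and the edge $\alpha\omega$. The vertices of $N^s(B)$ are universal in $G[B\cup N^+(B)]$; extend them over the whole cycle.
\end{proof}

\subsection{Tree edges}
Let $e=xy$ be a tree edge. A component is \emph{forced to $e$} if it has a neighbour in $C(x)\setminus C(y)$ and a neighbour in $C(y)\setminus C(x)$. Let $K_{e,x}$ consist of $C(x)\cap C(y)$ and of those vertices of $C(x)$ that have a neighbour in $C(y)\setminus C(x)$ or in a component forced to $e$. Define $K_{e,y}$ symmetrically. Let $G_e$ be the subgraph of $G$ induced by $K_{e,x}$, $K_{e,y}$ and the components forced to $e$.

\begin{lemma}\label{lem:treeedge}
Let $e=xy$ be a tree edge.
\begin{enumerate}
\item The components forced to $e$ lie on $e$. We can find in polynomial time a model of $G_e$ on a path whose first bag contains $K_{e,x}$ and whose last bag contains $K_{e,y}$.
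\item The other components on $e$ can be arranged into two sequences, one that fits $(K_{e,x},C(x))$ and one that fits $(K_{e,y},C(y))$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Pi$ be the path of the host that subdivides $e$. Its edges are bridges. Outside $\Pi$, a vertex of $C(x)\setminus C(y)$ can reach only the side of $x$, and a vertex of $C(y)\setminus C(x)$ only the side of $y$. Hence the components forced to $e$ lie on $\Pi$. Two vertices of $G_e$ that intersect outside $\Pi$ contain a common end of $\Pi$. So the restriction of $\phi$ to $\Pi$ and $G_e$ is a model as in~(1).

To find such a model, add to $G_e$ a vertex $a$ with neighbourhood $K_{e,x}$ and a vertex $b$ with neighbourhood $K_{e,y}$. The result is an interval graph. We need an order of its maximal cliques which starts with $K_{e,x}\cup\{a\}$, ends with $K_{e,y}\cup\{b\}$, and keeps the cliques containing each vertex consecutive. This is a consecutive ones problem~\cite{BL}.

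Now let $I$ be a component on $e$ that is not forced to $e$. Its neighbours lie in $C(x)\cup C(y)$, so they all lie in $C(x)$ or all lie in $C(y)$. Assign $I$ to an end of $e$ with this property. Order the components assigned to $x$ by decreasing distance from $x$. Each neighbour of such a component contains the subpath of $\Pi$ from that component to $x$. Hence these components are one-sided by Observation~\ref{obs:onesided}, and $N(I)\subseteq N^s(I')$ whenever $I$ precedes $I'$.

It remains to show that $K_{e,x}\subseteq N^s(I)$ for $I$ assigned to $x$. A vertex of $C(x)\cap C(y)$ contains $\Pi$. Any other $v\in K_{e,x}$ is joined to some $w\in C(y)\setminus C(x)$, either directly or through a component $J$ forced to $e$. Then $v$ and $w$, together with $J$ in the second case, cover $\Pi$. Neither $w$ nor $J$ meets $\phi(I)$, so $v$ contains $\phi(I)$. The argument for $y$ is symmetric.
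\end{proof}

We call a pair $z=(e,x)$, where $x$ is an end of a tree edge $e$, a \emph{side}. There are at most $2k$ sides. Lemma~\ref{lem:treeedge} provides a sequence of components for each of them.

\section{The components on the cycle}\label{sec:cycle}

In this section $M$ is unicyclic.

\subsection{Anchors}
For a side $z=(e,x)$, let $\ell$ be the leg that separates $e$ from $\cyc$. Put $Z_z=Y_\ell$, and let $p(z)$ be the end of $\ell$ on $\cyc$. Thus $Z_z$ is a clique, and all its vertices contain $p(z)$.

Consider the components $I$ in the sequence of $z$ that satisfy $N(I)\subseteq Y$. They satisfy $N(I)\subseteq Z_z$. Call such a component \emph{shallow} if $N(A)\subseteq N^s(I)$ for some component $A$ on $\cyc$, and \emph{deep} otherwise. Since $N(I)\subseteq N^s(I')$ whenever $I$ precedes $I'$, the deep components precede the shallow ones.

If there are deep components, let $D_z$ be the last one. If there are shallow components, we call $z$ \emph{anchored}. In that case we choose a component $A_z$ on $\cyc$, the \emph{anchor}, such that $W_z=N(A_z)$ is contained in $N^s(I)$ for the first shallow component $I$. Then $W_z\subseteq N^s(I')$ for every shallow $I'$ in the sequence, and $W_z\subseteq Z_z$.

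A component $I$ is \emph{outer} if $N(I)\not\subseteq Y$, or if for some side $z$ we have $I=D_z$ or $N(I)\subseteq N^s(D_z)$.

\begin{lemma}\label{lem:outer}
No outer component lies on $\cyc$, and every forced component is outer. If a component $I$ is not outer and does not lie on $\cyc$, then $W_z\subseteq N^s(I)$ and $N(I)\subseteq Z_z$ for some anchored side $z$.
\end{lemma}
\begin{proof}
A component $I$ on $\cyc$ satisfies $N(I)\subseteq Y$, and $N(I)\subseteq N^s(D_z)$ would make $D_z$ shallow. So $I$ is not outer. Let $xy$ be a tree edge with $y$ farther from $\cyc$. A component forced to $xy$ has a neighbour in $C(y)\setminus C(x)$, and this neighbour does not meet $\cyc$. So the component is outer. Every deep component is outer too. Hence a component off $\cyc$ that is not outer is shallow.
\end{proof}

\subsection{Blocks}
Let $U$ be the intersection of the sets $W_z$ over all anchored sides, with $U=\emptyset$ if there are none. Link two non-outer components if some vertex of $U$ is complete to neither of them. A \emph{block} is the union of a maximal family of non-outer components that is connected by links. We make a block $B$ into a piece by putting $U_B=U\setminus N^s(B)$. The sets $U_B$ are pairwise disjoint, and
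\[
N^-(B)=N^s(B)\cup U,\qquad N^+(B)=N(B)\cup U .
\]
A block $B$ has \emph{class} $z$, for an anchored side $z$, if:
\begin{itemize}
\item $W_z\subseteq N^-(B)$ and $N^+(B)\subseteq Z_z$,
\item every vertex of $U_B$ is adjacent to all other vertices of $Y$.
\end{itemize}
A block is \emph{movable} if it has at least one class. By Lemma~\ref{lem:outer}, a non-outer component $I$ off $\cyc$ is complete to $U$. So it is a block by itself, with $U_I=\emptyset$, and it is movable. All other blocks lie on $\cyc$.

We now extend the vertices of $U$ along $\cyc$ as far as possible while keeping $\phi$ a model. This changes none of the objects defined so far. Afterwards, for $u\in U$, each end of a non-empty $\gap(u)$ is contained in a vertex not adjacent to $u$. The \emph{extent} of a movable block $B$ on $\cyc$ is
\[
\ext(B)=\phi(B)\cup\bigcup_{u\in U_B}\gap(u).
\]

\begin{lemma}\label{lem:extent}
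Let $B$ be a movable block on $\cyc$. The set $\ext(B)$ is connected, and if it is a path, then its ends lie in $\phi(B)$. It meets no component outside $B$ and no extent of another movable block.
\end{lemma}
\begin{proof}
If $u\in U_B$ is not complete to a component $I\subseteq B$, then $\gap(u)$ meets $\phi(I)$. So $\ext(B)$ is connected.

Let $u\in U_B$. A vertex that meets $\cyc$ and is not adjacent to $u$ lies outside $Y$. So it belongs to a non-outer component to which $u$ is not complete, and hence to $B$. Thus both ends of $\gap(u)$ lie in $\phi(B)$, which gives the claim about the ends of $\ext(B)$. A component outside $B$ that met $\gap(u)$ would therefore lie inside $\gap(u)$, and it would be linked to a component of $B$. This is impossible. Finally, if two gaps intersect, one of them contains an end of the other. So the extents of different blocks are disjoint.
\end{proof}

Choose a node $a_z\in\phi(A_z)$ for every anchored side $z$. These nodes and $p_1,\ldots,p_m$ are \emph{special}. There are at most $3k$ special nodes, and deleting them splits $\cyc$ into at most $3k$ paths, called \emph{sectors}. We will use two facts:
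\begin{enumerate}[label=(S\arabic*)]
\item every vertex of $Y$ contains a special node,
\item every vertex of $Y\setminus U$ avoids a special node, provided that some side is anchored.
\end{enumerate}
For (S2), note that such a vertex lies outside some $W_z=N(A_z)$, so it avoids $a_z$.

A movable block is \emph{pinned} if it lies on $\cyc$ and its extent contains a special node. By Lemma~\ref{lem:extent}, at most $3k$ blocks are pinned. The other movable blocks, whether on $\cyc$ or not, are \emph{loose}. The extent of a loose block on $\cyc$ is a subpath of a sector. The \emph{core} $V_{\cyc}$ is the union of $Y$ and all blocks that are not loose. All its vertices meet $\cyc$.

\subsection{Runs}
The next lemma is the key structural fact.

\begin{lemma}\label{lem:between}
Let $B,B'$ be loose blocks of class $z$ that lie in the same sector. Then every component between them in this sector belongs to a loose block of class $z$.
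\end{lemma}
\begin{proof}
Let $\Pi$ be the shortest subpath of the sector that contains $\ext(B)$ and $\ext(B')$, and let $\Pi^\circ$ be its part strictly between them. By Lemma~\ref{lem:extent}, a component outside $B\cup B'$ that meets $\Pi$ lies in $\Pi^\circ$. Observe that
\begin{equation}\label{eq:exit}
\begin{array}{c}
\text{a connected subset of $\cyc$ that meets $\Pi^\circ$ and is not contained in $\Pi$}\\
\text{contains $\phi(B)$ or $\phi(B')$.}
\end{array}
\end{equation}

Let $B''$ be the block of a component in $\Pi^\circ$. Suppose that $u\in U$ is not complete to some component in $\Pi^\circ$. Then $u$ is complete to $B$ and $B'$, and $\gap(u)$ meets $\Pi^\circ$. So $\gap(u)\subseteq\Pi$ by~\eqref{eq:exit}. By (S1), $u$ is adjacent to all other vertices of $Y$. Moreover, every non-outer component to which $u$ is not complete lies off $B\cup B'$ and on $\cyc$, meets $\gap(u)$, and hence lies in $\Pi^\circ$. Following links, we see that all of $B''$ lies in $\Pi^\circ$, that every vertex of $U_{B''}$ is adjacent to the rest of $Y$, and that the gaps of these vertices lie in $\Pi$.

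A vertex of $N(B'')$ belongs to $Y$. By (S1) and~\eqref{eq:exit} it contains $\phi(B)$ or $\phi(B')$, so it belongs to $Z_z$. As $U\subseteq Z_z$, we get $N^+(B'')\subseteq Z_z$.

A vertex $w\in W_z\setminus U$ is complete to $B$ and $B'$. By (S2), its gap is not contained in $\Pi$, so by~\eqref{eq:exit} its gap avoids $\Pi^\circ$. Hence $w$ is complete to $B''$, and $W_z\subseteq N^-(B'')$. Thus $B''$ has class $z$. Its extent lies in $\Pi$, so it is loose.
\end{proof}

\begin{lemma}\label{lem:runs}
The loose blocks on $\cyc$ can be partitioned into $s\leq6k^2$ non-empty sequences, called \emph{runs}, with the following properties.
\begin{enumerate}
\item Each run $B_1,\ldots,B_r$ fits the type $(N^-(B_1),N^+(B_r))$, which we call its type.
\item The graph $G[V_{\cyc}]$ has a model on a cycle with nodes $p_1,\ldots,p_m$ in this order, where $C_i\subseteq C(p_i)$, and with $s$ distinct slots whose types are those of the runs.
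\end{enumerate}
\end{lemma}
\begin{proof}
Order the components of a sector along it. By Lemmas~\ref{lem:extent} and~\ref{lem:between}, each loose block forms an interval of this order, and so do all loose blocks of any one class together. There are at most $2k$ classes. Sweep the sector, each time taking the first unused loose block and continuing with its class for as long as possible. This uses each class at most once. It splits the loose blocks of the sector into at most $2k$ runs, each consisting of blocks of one class with no other component between them. In total $s\leq 3k\cdot2k$.

Consider a run of class $z$. If $a_z\neq p(z)$, direct its sector along the path of $\cyc$ from $a_z$ to $p(z)$ that contains it. A vertex of $Z_z\setminus W_z$ avoids $a_z$ and contains $p(z)$. Therefore
\begin{equation}\label{eq:terminal}
\text{each vertex of $Z_z\setminus W_z$ avoids the sector or meets it in a terminal segment.}
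\end{equation}
If $a_z=p(z)$, then $Z_z=W_z$, and \eqref{eq:terminal} holds for either direction. Number the blocks of the run $B_1,\ldots,B_r$ in the chosen direction.

We have $N^+(B_i)\setminus N^-(B_i)\subseteq Z_z\setminus W_z$. So $B_i$ is one-sided, by \eqref{eq:terminal} and Observation~\ref{obs:onesided} applied to $\ext(B_i)$. A vertex of $N^+(B_i)$ either lies in $W_z\subseteq N^-(B_{i+1})$, or meets $\phi(B_i)$ and then contains $\phi(B_{i+1})$ by~\eqref{eq:terminal}. This proves (1).

For (2), restrict $\phi$ to $\cyc$ and to $V_{\cyc}$. This is a model of $G[V_{\cyc}]$, since two vertices of $Y$ that intersect beyond a leg both contain its end on $\cyc$. Take a run as above, of type $(K^-,K^+)$, and let $\Pi$ be the shortest subpath of the sector that contains the extents of its blocks. These paths are disjoint for different runs.

No block of the core meets $\Pi$. By (S1), a vertex of $Y$ that meets $\Pi$ contains an end of $\Pi$. The ends lie in $\phi(B_1)$ and $\phi(B_r)$, so this vertex belongs to the clique $K^+$. By~\eqref{eq:terminal}, a vertex of $K^+\setminus K^-$ contains the last node of $\Pi$. It does not contain the first one, for then it would be complete to $B_1$. A vertex of $K^-$ either meets $\Pi$, or belongs to $U_{B_1}$ and has gap equal to $\Pi$.

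If $\Pi$ is a single node, replace it by two adjacent nodes with the same bag. Extend the vertices of $K^-$ over $\Pi$, and those of $K^+\setminus K^-$ over $\Pi$ without its first node. By the previous paragraph the result is a model. The first two bags of $\Pi$ are now $K^-$ and $K^+$, so the first edge of $\Pi$ is a slot of type $(K^-,K^+)$. Do this for every run.
\end{proof}

\section{Recognizing $M$-graphs}\label{sec:algorithm}

Algorithm~\ref{alg:main} guesses a short description of $\phi$ and builds a model from it. The model it builds may differ from $\phi$. The \emph{units} are the loose blocks and the outer components $I$ that are not forced, the latter taken with $U_I=\emptyset$. If $M$ is a tree, the units are all components that are not forced, and the steps concerning the cycle are omitted. In both cases $V(G)$ is partitioned into $X$, the forced components, the blocks of the core, and the units.

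\begin{algorithm}[ht]
\caption{Finding an $M$-model of $G$}\label{alg:main}
\begin{algorithmic}[1]
\State guess the frame $F$, the bags of its tree nodes, and the sets $Y_\ell$
\State guess $D_z$ and $A_z$, or their absence, for every side $z$
\State compute the outer components, the blocks, and their classes
\State guess the pinned blocks, and the first and the last block of every run
\State build a skeleton (Lemma~\ref{lem:skeleton})
\State find a distribution of the units among its slots (Lemma~\ref{lem:distribution})
\State insert the units (Lemma~\ref{lem:insert})
\State \textbf{accept} $G$ if the result is an $F$-model of $G$; \textbf{reject} $G$ if no guess succeeds
\end{algorithmic}
\end{algorithm}

In the next three lemmas we assume that all guesses agree with $\phi$.

\begin{lemma}\label{lem:skeleton}
In time $n^{O(k^2)}$, and in polynomial time if $M$ is a tree, we can construct an $F$-model of the graph obtained from $G$ by deleting the units. This model, the \emph{skeleton}, has the following properties:
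\begin{itemize}
\item for each side $(e,x)$ it has a slot of type $(K_{e,x},C(x))$ on $e$,
\item for each run it has a slot of the type of that run on the cycle,
\item these slots are distinct, and for each unit $B$ the vertices of $U_B$ contain the whole cycle.
\end{itemize}
\end{lemma}
\begin{proof}
By Lemmas~\ref{lem:runs} and~\ref{lem:slots}, we can find a model of $G[V_{\cyc}]$ on a cycle, with the nodes $p_i$ and with a slot for each run. For a loose block $B$, each vertex of $U_B$ is universal in $G[V_{\cyc}]$, and we extend it over the whole cycle. The slots keep their types, because $U\subseteq K^-$ for the type $(K^-,K^+)$ of every run.

Add the tree nodes with their bags, and add the legs. For each tree edge $e=xy$, add the path from Lemma~\ref{lem:treeedge}(1), and join its first node to $x$ and its last node to $y$. As $V(G_e)\cap C(x)=K_{e,x}$, the new edge at $x$ is a slot of type $(K_{e,x},C(x))$, and likewise at $y$.

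Every bag is a clique of $G$. A vertex $v\in X$ contains the same tree nodes as in $\phi$, the whole path of every tree edge $xy$ with $v\in C(x)\cap C(y)$, and both ends of every leg $\ell$ with $v\in Y_\ell$. The rest of its set consists of segments attached at its tree nodes and, if $v\in Y$, a connected part of the cycle. As $\phi(v)$ is connected, so is the new set.

It remains to see that all edges are represented. An edge with an end in a block of the core lies in $G[V_{\cyc}]$, and an edge with an end in a component forced to $e$ lies in $G_e$. Let $u,v\in X$ be adjacent. If they intersect on $\cyc$ in $\phi$, then both lie in $Y\subseteq V_{\cyc}$. Otherwise they intersect on a tree edge $e=xy$ or at a tree node. Then either they share the bag of a tree node, or one lies in $C(x)\setminus C(y)$ and the other in $C(y)\setminus C(x)$. In the last case both lie in $G_e$.
\end{proof}

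From now on a slot means one of the slots listed in Lemma~\ref{lem:skeleton}. A \emph{distribution} is a partition of the units into sequences, one for each slot, such that each sequence fits the type of its slot, and units with $U_B\neq\emptyset$ are used only in slots on the cycle.

\begin{lemma}\label{lem:distribution}
A distribution exists. If there are $h$ slots, we can find one in time $n^{h+O(1)}h^{O(1)}2^h$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:outer}, the units on $\cyc$ are exactly the loose blocks on $\cyc$. The other units are exactly the components on tree edges that are not forced, and they have $U_B=\emptyset$. So the runs and the sequences from Lemma~\ref{lem:treeedge}(2) form a distribution.

Sort the units by $|N^-(B)|+|N^+(B)|$, breaking ties arbitrarily. This quantity does not decrease along a fitting sequence. If it is equal for two units of the sequence, then their four sets $N^-$ and $N^+$ coincide, and the two units can be exchanged. So there is a distribution in which every sequence follows the sorted order.

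Process the units in this order by dynamic programming. A state records, for each slot, the last unit placed in it, if any. A unit $B$ may be appended to a slot of type $(K^-,K^+)$ if:
\begin{itemize}
\item $K^-\subseteq N^-(B)$ and $N^+(B)\subseteq K^+$,
\item $N^+(B')\subseteq N^-(B)$ for the last unit $B'$ of the slot, if there is one,
\item $U_B=\emptyset$ or the slot is on the cycle.
\end{itemize}
All units are one-sided, since a distribution exists. At each step there are at most $(n+1)^h$ states.
\end{proof}

\begin{lemma}\label{lem:insert}
From a skeleton and any distribution we can construct an $F$-model of $G$ in polynomial time.
\end{lemma}
\begin{proof}
For each unit $B$, compute a model that shows it is one-sided. Extend the vertices of $N^s(B)$ over its whole cycle, and delete the slot $\alpha_B\omega_B$. We get a path $\Pi_B$ from $\omega_B$ to $\alpha_B$. The vertices that contain both ends of $\Pi_B$ are exactly those of $N^-(B)$. So on $\Pi_B$:
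\begin{itemize}
\item each vertex of $B$ occupies a subpath,
\item each vertex of $N^+(B)\setminus N^-(B)$ occupies a subpath ending at $\alpha_B$,
\item each vertex of $N^s(B)$ occupies everything,
\item each vertex of $U_B$ occupies everything except one subpath, which avoids both ends.
\end{itemize}
For a slot $\alpha\omega$ of type $(K^-,K^+)$ with sequence $B_1,\ldots,B_r$, replace the edge $\alpha\omega$ by the path $\omega,\Pi_{B_1},\ldots,\Pi_{B_r},\alpha$. Do this for every slot. The new host is a subdivision of $F$, and every bag is a clique of $G$. Each edge with an end in a unit $B$ is represented on $\Pi_B$, and all other edges are represented in the skeleton.

It remains to check connectivity. Apart from the units themselves, only vertices of $K^+$ appear on the path that replaces $\alpha\omega$, and only vertices of $K^-$ used that edge. If some $U_{B_i}$ is non-empty, then the slot is on the cycle, and so $U_{B_i}\subseteq U\subseteq K^-$.

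Let $v\in K^+\setminus K^-$ appear on the new path, and let $i$ be the least index with $v\in N^+(B_i)$. Then $v$ occupies a terminal segment of $\Pi_{B_i}$, all of $\Pi_{B_j}$ for $j>i$, and the node $\alpha$. So the new nodes of $v$ are attached to its old set.

Let $v\in K^-$. Then $v$ occupies the whole new path, unless $v\in U_{B_i}$ for some $i$. In that case $v$ contains the whole cycle of the skeleton, it belongs to the smaller clique of every slot on the cycle, and it belongs to $U_B$ for no other unit $B$. So it occupies all of the new cycle except one subpath of $\Pi_{B_i}$. In particular it contains $p_1,\ldots,p_m$, and its set is connected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Algorithm~\ref{alg:main} accepts only after checking an $F$-model of $G$, which it then turns into an $M$-model. Conversely, if $G$ is an $M$-graph, then some choice of the guesses agrees with a model from Lemma~\ref{lem:frame}. This choice leads to acceptance by Lemmas~\ref{lem:skeleton}--\ref{lem:insert}.

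A chordal graph has at most $n$ maximal cliques, and they can be listed in polynomial time. So Lemma~\ref{lem:frame} leaves at most $n^2$ candidates for the bag of each of the $O(k)$ tree nodes, and then at most $n$ candidates for each $Y_\ell$. Thus line~1 has $n^{O(k)}$ outcomes, and so has line~2. Line~4 chooses at most $3k+12k^2$ blocks, so it has $n^{O(k^2)}$ outcomes. There are $h\leq2k+6k^2$ slots, so each outcome is processed in time $n^{O(k^2)}$.

If $M$ is a tree, only the guesses in line~1 are needed and $h\leq2k$. The total time is then $n^{O(k)}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{lollipop}
D.~A\u{g}ao\u{g}lu \c{C}a\u{g}{\i}r{\i}c{\i}, O.~\c{C}a\u{g}{\i}r{\i}c{\i}, J.~Derbisz, T.~A.~Hartmann, P.~Hlin\v{e}n\'y, J.~Kratochv\'{\i}l, T.~Krawczyk, and P.~Zeman.
Beyond circular-arc graphs -- recognizing lollipop graphs and medusa graphs.
arXiv:2212.05433, 2022. Conference version: Recognizing $H$-graphs -- beyond circular-arc graphs, \emph{MFCS 2023}, LIPIcs 272, 8:1--8:14. Our numbering refers to the 2022 preprint.

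\bibitem{AZ}
D.~A\u{g}ao\u{g}lu \c{C}a\u{g}{\i}r{\i}c{\i} and P.~Zeman.
Recognition and isomorphism of proper $U$-graphs in FPT-time.
arXiv:2206.13372, 2022.

\bibitem{BHT}
M.~Bir\'o, M.~Hujter, and Zs.~Tuza.
Precoloring extension. I. Interval graphs.
\emph{Discrete Math.} 100:267--279, 1992.

\bibitem{BL}
K.~S.~Booth and G.~S.~Lueker.
Testing for the consecutive ones property, interval graphs, and graph planarity using $PQ$-tree algorithms.
\emph{J. Comput. System Sci.} 13:335--379, 1976.

\bibitem{CTVZ}
S.~Chaplick, M.~T\"opfer, J.~Voborn\'{\i}k, and P.~Zeman.
On $H$-topological intersection graphs.
\emph{Algorithmica} 83:3281--3318, 2021.

\bibitem{DK}
J.~Derbisz and T.~Krawczyk.
Circular-arc graphs and the Helly property.
arXiv:2404.00416, 2024.

\bibitem{Gallai}
T.~Gallai.
Transitiv orientierbare Graphen.
\emph{Acta Math. Acad. Sci. Hungar.} 18:25--66, 1967.

\bibitem{Gavril}
F.~Gavril.
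The intersection graphs of subtrees in trees are exactly the chordal graphs.
\emph{J. Combin. Theory Ser. B} 16:47--56, 1974.

\bibitem{Golumbic}
M.~C.~Golumbic.
\emph{Algorithmic Graph Theory and Perfect Graphs}.
Academic Press, 1980.

\bibitem{Hsu}
W.-L.~Hsu.
$O(mn)$ algorithms for the recognition and isomorphism problems on circular-arc graphs.
\emph{SIAM J. Comput.} 24:411--439, 1995.

\bibitem{KKKW}
P.~Klav\'{\i}k, J.~Kratochv\'{\i}l, T.~Krawczyk, and B.~Walczak.
Extending partial representations of function graphs and permutation graphs.
\emph{ESA 2012}, LNCS 7501, 671--682.

\bibitem{KKOS}
P.~Klav\'{\i}k, J.~Kratochv\'{\i}l, Y.~Otachi, and T.~Saitoh.
Extending partial representations of subclasses of chordal graphs.
\emph{Theoret. Comput. Sci.} 576:85--101, 2015.

\bibitem{McConnell}
R.~M.~McConnell.
Linear-time recognition of circular-arc graphs.
\emph{Algorithmica} 37:93--147, 2003.

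\bibitem{Tucker}
A.~Tucker.
An efficient test for circular-arc graphs.
\emph{SIAM J. Comput.} 9:1--24, 1980.

\end{thebibliography}

\end{document}
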